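# Stability of Warped Black Strings beyond the s-Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the black strings in anti-de Sitter space whose slices are Schwarzschild, Schwarzschild-AdS or Schwarzschild-dS black holes, in any dimension. We prove that every exponentially growing massive Kaluza-Klein mode is spherically symmetric. The same argument gives mode stability of the Schwarzschild-(A)dS black holes themselves in all dimensions. We then treat the s-wave analytically. AdS strings with non-negative specific heat have no growing mode. The five-dimensional AdS string without a brane is stable in all multipoles if and only if $r_+\ge r_c$, where $0.329\,l<r_c<0.368\,l$. All non-extremal dS strings are unstable in five and six dimensions, whereas in eleven or more dimensions those near the Nariai limit are stable.

## I. INTRODUCTION

A black string made of Schwarzschild black holes is unstable at long wavelengths [1], and it remains so when embedded in anti-de Sitter space [2]. Hirayama and Kang [3] replaced the slices by Schwarzschild-(A)dS$_4$ black holes. They found numerically that the AdS string stabilizes for $r_+\gtrsim0.20\,l$, where $l$ is the AdS$_4$ radius, while the dS string appeared to be always unstable. They examined only the s-wave, expecting higher multipoles to be more stable.

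The spherical sector of these strings has since been studied numerically in general dimension [4] and at large dimension [5]. There are also proofs of *instability*. Hollands and Wald [6] showed that thermodynamically unstable vacuum black branes are dynamically unstable, which is one direction of the Gubser-Mitra conjecture [7]. Collingbourne [8] constructed the Gregory-Laflamme mode rigorously. For the relation between thermodynamics and the Euclidean negative mode, see [9,10].

A proof of *stability* has to control every multipole, and here less is known. For the unwarped string, Kudoh [11] treated vector and tensor perturbations analytically. In the general scalar-type sector, where the equations remain coupled, he relied on limiting cases and numerical evidence. The four-dimensional massive spin-2 spectrum has been computed numerically [12], and its equations were recently separated on Kerr [13]. We know of no proof that excludes all non-spherical instabilities, even for the Schwarzschild string. With a cosmological constant the massless problem is also incomplete. The review [14] lists scalar-type stability as unproved for Schwarzschild-AdS above four dimensions and for Schwarzschild-dS in high dimensions.

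In this paper we close both gaps. We write the energy of a massive mode as the potential energy of a *massless* perturbation plus positive terms. We then show that this massless energy is non-negative for every non-spherical perturbation. The split into kinetic and potential energy, and the use of maximal slicing to make the former positive, follow Prabhu and Wald [15]. We also use the standard Stückelberg scalar of massive gravity [16], and a completion of squares known as S-deformation [17].

Section II describes the backgrounds and what thermodynamics suggests about them. Section III states and proves the results, without numerical input. Section IV discusses their scope.

## II. BLACK STRING SOLUTIONS AND THERMODYNAMIC EXPECTATIONS

In $n+3$ dimensions, $n\ge2$, the strings are

$$ds^2=H^{-2}(z)\,(g_{\mu\nu}dx^\mu dx^\nu+dz^2),\qquad g=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad f=1-\frac{\mu}{r^{n-1}}-\lambda r^2 .\tag{1}$$

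The AdS, flat and dS strings have $\lambda=-l^{-2},\,0,\,l^{-2}$ and $H\propto\sin(z/l),\,z,\,\sinh(z/l)$, respectively. We assume $\mu>0$ and non-degenerate horizons. The event horizon is at $r_+$. In the dS case we work between the two horizons, and $r_+^2<(n-1)l^2/(n+1)$.

As in [2,3], we consider perturbations $g\to g+\Phi(z)h(x)$ in the Randall-Sundrum gauge. They obey

$$\Box h_{\mu\nu}+2R_{\mu\rho\nu\tau}h^{\rho\tau}=m^2h_{\mu\nu},\qquad \nabla^\mu h_{\mu\nu}=0,\qquad h^\mu{}_\mu=0,\tag{2}$$

with $-\Phi_{zz}+(n+1)(H_z/H)\Phi_z=m^2\Phi$. Without a brane, the Kaluza-Klein spectrum is $m^2>0$ in the flat case, and otherwise

$$\text{AdS}:\ m^2l^2=(j+1)(j+n+2),\quad j=0,1,\dots;\qquad \text{dS}:\ m^2l^2>\tfrac14(n+1)^2 .\tag{3}$$

All these masses satisfy

$$m^2>0,\qquad \nu\equiv\frac{n+1}{n}(m^2-n\lambda)>0 .\tag{4}$$

The second inequality is the Higuchi bound [16].

The lowest AdS eigenfunction is $\Phi=\sin^{n+2}(z/l)$. For $n=2$ its mass is $2/l$, whereas $4/l$ was used in [3]. This is why our critical radius differs from the value $0.20\,l$, which is also quoted in [5].

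The temperature is $T=f_r(r_+)/4\pi$, where a subscript $r$ denotes a derivative. Define

$$m_0^2\equiv-2\pi\frac{dT}{dr_+}=\frac12\Big[\frac{n-1}{r_+^2}+(n+1)\lambda\Big].\tag{5}$$

The specific heat is negative exactly when $m_0^2>0$. The Gubser-Mitra conjecture therefore suggests that light modes grow when $m_0^2>0$ and that nothing grows when $m_0^2\le0$. The gap in (3) should enlarge the stable range further.

## III. LINEARIZED PERTURBATION ANALYSIS

### A. Boundary conditions and results

A *growing mode* is a nonzero solution $h\propto e^{\Omega t}$, with $\mathrm{Re}\,\Omega>0$, that is smooth on the future horizons. In the flat case it must decay exponentially as $r\to\infty$. In the AdS case its orthonormal components and their derivatives must be $O(r^{-n-1})$, which selects the normalizable branch used in [3]. We call a string *stable* if none of its Kaluza-Klein masses admits a growing mode.

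**Theorem 1.** *Let $n\ge2$ and let $\lambda$ have either sign or vanish. If (4) holds, every growing mode of (2) is spherically symmetric. For the linearized Einstein equation on $g$ (the case $m=0$), every non-spherical growing mode is pure gauge.*

**Theorem 2.**

*(a) If $\lambda\le0$, there is a growing mode whenever $0<m^2<m_0^2$. If $\lambda<0$ and $m_0^2\le0$, there is none for any $m^2>0$.*

*(b) The AdS string with spectrum (3) is stable for $r_+^2\ge\frac{n-1}{n+3}l^2$ and unstable for $r_+^2<\frac{n-1}{3n+5}l^2$. For $n=2$ there is a radius $r_c$, with*

$$\sqrt{5/46}<r_c/l\le\sqrt{5/37},$$

*such that the string is stable if and only if $r_+\ge r_c$.*

*(c) Every dS string is unstable for $n=2,3$. For $n\ge8$, the dS strings in the nonempty range $\frac{2(n+2)}{3(n+1)}\le r_+^2/l^2<\frac{n-1}{n+1}$ are stable.*

By symmetry we may treat one scalar, vector or tensor harmonic on $S^n$ at a time. For a scalar harmonic of degree $\ell$ we put

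$$L=\ell(\ell+n-1),\qquad \varepsilon=L-n .$$

Thus $\varepsilon=0$ for $\ell=1$, and $\varepsilon\ge n+2$ for $\ell\ge2$.

### B. Constraints and evolution equations

With $\Lambda=n(n+1)\lambda/2$, a solution of (2) satisfies the Fierz-Pauli equation

$$\mathcal E_{\mu\nu}[h]\equiv\delta(G_{\mu\nu}+\Lambda g_{\mu\nu})+\tfrac12m^2(h_{\mu\nu}-g_{\mu\nu}h^\rho{}_\rho)=0 .\tag{6}$$

A static slice has metric $\gamma=ds^2+r^2d\Omega_n^2$, connection $D$, Laplacian $\Delta$ and lapse $N=\sqrt f$. They satisfy $D_iD_jN=N(R_{ij}-(n+1)\lambda\gamma_{ij})$. A prime denotes $\partial_s$, and $\int$ without a measure denotes integration over the slice.

Write $h_{tt}=-2N^2a$, $h_{ti}=Nb_i$ and $h_{ij}=q_{ij}$. Let $k$ be the perturbed extrinsic curvature, and let $\pi=k-\gamma\,\mathrm{tr}\,k$. The linearized scalar curvature of the slice and its formal adjoint are

$$\delta R[q]=D^iD^jq_{ij}-\Delta\,\mathrm{tr}\,q-R^{ij}q_{ij},\qquad \delta R^\dagger\alpha=DD\alpha-\gamma\Delta\alpha-\alpha\,\mathrm{Ric}.$$

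Put $\mathcal C=\delta R+m^2\,\mathrm{tr}$. The definition of $k$ and the components of (6) give

$$\Omega q_{ij}=2Nk_{ij}+2D_{(i}(Nb_{j)}),\qquad \Omega\pi=-Pq+\mathcal C^\dagger(Na),\tag{7}$$

$$\mathcal Cq=0,\qquad \mathrm{div}\,\pi=-\tfrac12m^2b .\tag{8}$$

Here $Pq=Wq+\frac12m^2N(q-\gamma\,\mathrm{tr}\,q)$. The formally self-adjoint operator $W$ is defined by the property that $-\frac12\int q\cdot Wq$ is the second-order term of $\int N\sqrt\gamma\,(R-2\Lambda)$ at fixed $N$. Tracelessness and the $t$ component of transversality give

$$2a+\mathrm{tr}\,q=0,\qquad n\,\mathrm{div}\,b=2\,\mathrm{tr}\,\pi .\tag{9}$$

For a function $\psi$, define $\mathcal S\psi=2\nabla\nabla\psi+(2m^2/n)\psi g$. Its spatial part is $S\psi=2DD\psi+(2m^2/n)\psi\gamma$. The linearized Einstein operator annihilates $\nabla\nabla\psi$ and maps $\psi g$ to $-\frac n2(\nabla\nabla\psi-g\Box\psi)+\Lambda\psi g$. Hence $\mathcal E[\mathcal S\psi]=-m^2\nu\psi g$. Taking $\psi$ static gives two identities on the slice:

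$$PS\psi=\mathcal C^\dagger\Big(DN\cdot D\psi+\frac{m^2}{n}N\psi\Big)-m^2\nu N\psi\gamma,\qquad \mathcal CS\psi=2m^2\nu\psi .\tag{10}$$

### C. Positivity of the massless potential energy

Let $\sigma_{AB}$, $\nabla_A$ and $\chi=nN/r$ be the metric, connection and mean curvature of the spheres. Decompose $q_{AB}$ into $c\,\sigma_{AB}$, a Lie derivative of $\sigma$, and a transverse traceless part $q^{TT}$. Define

$$\phi=\tfrac12q_{ss},\qquad w=\tfrac12q^A{}_A,\qquad \eta=w'-\nabla^Aq_{sA}-\chi\phi .$$

Then $\eta$ is the perturbation of $\chi$. Let $\mathcal A$ be the perturbation of the trace-free second fundamental form of the spheres. In the scalar sector, the Gauss equation gives

$$\delta R=\frac{2G}{r^2}\phi-2\eta'-\frac{2(n+1)}n\chi\eta+\frac{(n-1)\varepsilon}{r^2}c,\qquad G\equiv L+r^2\chi'=\varepsilon+\frac{n(n+1)\mu}{2r^{n-1}} .\tag{11}$$

Note that $G>0$ for $\ell\ge1$.

To compute $W$, consider a slice metric with radial lapse $e^\phi$ and arbitrary radial shift. Up to a total derivative,

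$$N\sqrt\gamma\,(R-2\Lambda)=\sqrt\sigma\Big[Ne^\phi\Big(R_\sigma-2\Lambda+\frac{n-1}n\chi^2-|\mathcal A|^2\Big)+2N'\chi\Big],$$

where in this formula $\sigma$, $\chi$ and $\mathcal A$ have their nonlinear values. Expand to second order in terms of $\phi,\eta,c,\mathcal A$, and integrate the $cc'$ terms by parts. The $\phi^2$ terms cancel because $(n-1)(1-f)-rf_r=(n+1)\lambda r^2$. Minus the result is

$$\begin{aligned}\mathcal U_0[q]=\int\Big[&N|\mathcal A|^2+\frac N4\Big(|\nabla_A q^{TT}|^2+\frac{2}{r^2}|q^{TT}|^2\Big)-\frac{n-1}nN|\eta|^2\\&+2N'\,\mathrm{Re}\,\bar\phi\eta-\frac{(n-1)\varepsilon N}{r^2}\Big(\mathrm{Re}\,\bar\phi c+\frac{n-2}4|c|^2\Big)\Big].\end{aligned}\tag{12}$$

On a region $s>s_0$, Eqs. (11) and (12) give the Green identities below, in which we display the inner boundary terms:

$$\begin{aligned}\int\bar q\cdot Wq&=2\,\mathcal U_0+\oint\Big[N\mathcal A\cdot\bar q+2\Big(N'\phi-\frac{n-1}nN\eta\Big)\bar w\Big],\\ \int\bar q\cdot\delta R^\dagger\omega&=\int\omega\,\overline{\delta R[q]}+2\oint\Big[\Big(\omega'-\frac{\chi\omega}n\Big)\bar w-\omega\bar\eta\Big].\end{aligned}\tag{13}$$

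**Lemma.** *Let $q$ be a non-spherical harmonic perturbation with $\delta R[q]=0$ for which (12) converges. Suppose that $c$ is bounded and $\eta\to0$ at each horizon. At infinity, suppose that $q=O(r^{-n})$ in the flat case, or $q=O(r^{-\Delta_0})$ with $\Delta_0>(n+3)/2$ in the AdS case, with the corresponding bounds on derivatives. Then $\mathcal U_0[q]\ge0$.*

*Proof.* For vector and tensor harmonics $\phi=\eta=c=0$, and the claim is immediate.

For a scalar harmonic we may take real amplitudes and normalize the harmonic on the unit sphere. Expression (12) is invariant under $s$-dependent diffeomorphisms of the spheres, so we may take $q_{AB}=c\,\sigma_{AB}$. After angular integration, $|\mathcal A|^2$ becomes

$$\frac{(n-1)\varepsilon}{nL}\Big(\frac n2c'-\eta-\chi\phi\Big)^2 .$$

A radial displacement by $\xi=r^2\eta/G$ removes $\eta$. Put $\tilde c=c-2N\xi/r$, $\tilde\phi=\phi-\xi'$ and $\theta=\varepsilon/G$. The constraint (11) becomes $\tilde\phi=-(n-1)\theta\tilde c/2$. On substitution into (12), the terms containing $\xi$ form a total derivative:

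$$\mathcal U_0=\frac{(n-1)\varepsilon}4I+\Big[\big(r^{n-2}N'G-(n-1)\varepsilon fr^{n-3}\big)\xi^2-(n-1)\varepsilon Nr^{n-2}\tilde c\,\xi\Big],\tag{14}$$

where the bracket is evaluated between the ends of the slice, and

$$I=\int r^n\Big[\frac{nf}L\Xi^2+\big(2(n-1)\theta-n+2\big)\frac{\tilde c^2}{r^2}\Big]dr,\qquad \Xi=\tilde c_r+\frac{(n-1)\theta}r\tilde c .$$

The bracket in (14) vanishes at horizons. For $\ell=1$ we have $\varepsilon=0$, and only a non-negative term at infinity can remain. For $\ell\ge2$ the term at infinity vanishes. In the AdS case, for example, $\xi$ and $\tilde c$ are $O(r^{2-\Delta_0})$, so it is $O(r^{n+3-2\Delta_0})$.

It remains to show that $I\ge0$ for $\ell\ge2$. Set $F=nf$, $V=2G/n$ and $\Pi=F/(F+V)$. Completing a square gives

$$\frac FL\Xi^2\ge-\frac{2\Pi}{r}\Xi\tilde c-\frac{L\Pi}{F+V}\frac{\tilde c^2}{r^2}.$$

Integrate by parts. The boundary term $r^{n-1}\Pi\tilde c^2$ vanishes at both ends, so $I\ge\int r^{n-2}\mathcal R\,\tilde c^2dr$, with

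$$\mathcal R=1+(n-1)(2\theta-1)(1-\Pi)+r\Pi_r-\frac{L\Pi}{F+V}.$$

Using $rF_r=2F+2(G-L)$ and $rV_r=-(n-1)(1-\theta)V$, we find

$$(F+V)^2\mathcal R=F^2+F\Big[\frac{8G+2(n-1)\varepsilon}n-L\Big]+V\Big[\frac{4G+4(n-1)\varepsilon}n-2L\Big].\tag{15}$$

Since $G>\varepsilon\ge n+2$ and $L=\varepsilon+n$, both brackets exceed $\varepsilon-n>0$. ∎

### D. Non-spherical modes

We now prove Theorem 1, first under assumption (4). For a scalar $\psi$ with $\ell\ge1$, writing $\psi=r\cdot(\psi/r)$ and integrating by parts gives

$$\int\big(|D\psi|^2-(n+1)\lambda|\psi|^2\big)=\int\Big[r^2|(\psi/r)'|^2+\Big(\frac\varepsilon{r^2}+\frac{(n+1)\mu}{2r^{n+1}}\Big)|\psi|^2\Big],\tag{16}$$

$$\int N\big(|D\psi|^2-(n+2)\lambda|\psi|^2\big)=\int N\Big[r^2|(\psi/r)'|^2+\Big(\frac\varepsilon{r^2}+\frac{\mu}{r^{n+1}}\Big)|\psi|^2\Big].\tag{17}$$

Both forms are therefore positive for every sign of $\lambda$.

**Behavior at the horizon.** A slowly growing mode can be singular at the bifurcation surface, so we first isolate its singular part. Measure $s$ from the event horizon, and let $\kappa$ be the surface gravity and $v=t+r_*$ the advanced time. A cosmological horizon is treated in the same way with $s$ reversed.

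Put $p=\Omega/\kappa$, and let $O_j$ denote $s^{p+j}$ times a smooth even function of $s$. Smoothness of $h$ in ingoing coordinates implies, in an orthonormal frame,

$$a,\ b_s,\ q_{ss}\in O_{-2},\qquad b_A,\ q_{sA}\in O_{-1},\qquad q_{AB}\in O_0 .$$

The leading terms of $a$, $b_s$ and $q_{ss}$ are all proportional to $h_{vv}/f$. Those of $b_A$ and $q_{sA}$ both equal $h_{vA}/N$.

For a scalar harmonic, let $\psi_0$ be a multiple of $e^{\Omega v}$ times that harmonic, cut off away from the horizon. We have $\eta[q]\in O_{-1}$ and

$$\eta[S\psi_0]=(G/r^2+m^2)\psi_0'-m^2\chi\psi_0/n .$$

Because $p\neq0$ and $G/r^2+m^2>0$, we can choose the multiple so that $h_1=h-\mathcal S\psi_0$ has $\eta\in O_1$. By (8) and (10), $\mathcal Cq_1\in O_0$. Equation (11) then forces $q_{1,ss}\in O_0$, so $h_{1,vv}$ vanishes on the horizon. For vector and tensor harmonics this holds with $\psi_0=0$. Using the first equation of (7), we conclude that

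$$a_1,\ b_{1,s},\ q_{1,ss},\ \pi_{1,sA}\in O_0,\qquad \pi_1\in O_{-1}.\tag{18}$$

In $\pi_{1,sA}$, the leading terms of $\Omega q_{1,sA}$ and $(Nb_{1,A})'$ cancel.

With $\alpha_0=-\Omega\psi_0/N$, the subtracted field $\mathcal S\psi_0$ has

$$q=S\psi_0,\qquad \pi=\mathcal C^\dagger\alpha_0,\qquad b=-2D\alpha_0,\qquad Na=\Omega\alpha_0+DN\cdot D\psi_0+m^2N\psi_0/n .$$

**Decomposition.** We solve

$$(\Delta+(n+1)\lambda)\psi=\tfrac12\mathrm{tr}\,q,\qquad n(-\Delta+\nu)\alpha=\mathrm{tr}\,\pi,\tag{19}$$

in the form $\psi=\psi_0+\psi_1$, $\alpha=\alpha_0+\alpha_1$. We require $\psi_1'=\alpha_1=0$ at each horizon, and decay at infinity. For vector and tensor harmonics, $\psi=\alpha=0$.

The sources for $\psi_1$ and $\alpha_1$ lie in $O_0$ and $O_{-1}$ respectively. By (16) and $\nu>0$, these radial boundary value problems have unique solutions. Near a horizon, $\psi_1$ is a smooth even function plus an element of $O_2$, and $\alpha_1$ is a smooth odd function plus an element of $O_1$.

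At AdS infinity both functions are $O(r^{-\Delta_0})$ for every $\Delta_0<n+1$. At flat infinity both are $O(r^{-n})$. All surface terms at infinity below therefore vanish.

Define

$$\hat q=q-S\psi,\qquad \hat\pi=\pi-\mathcal C^\dagger\alpha,\qquad \hat b=b+2D\alpha .$$

Equations (8)–(10) and (19), together with $\mathrm{div}\,\delta R^\dagger\alpha=0$, give

$$\mathrm{tr}\,\hat q=-2\nu\psi,\quad \delta R[\hat q]=0,\quad \mathrm{tr}\,\hat\pi=0,\quad \mathrm{div}\,\hat\pi=-\tfrac12m^2\hat b,\quad \mathrm{div}\,\hat b=2\nu\alpha .\tag{20}$$

In particular, $\hat q$ satisfies the *massless* constraint. Denoting trace-free parts by $^\circ$, the evolution equations (7) imply

$$\Omega\hat q^\circ_{ij}=2N\hat\pi_{ij}+2(D_{(i}X_{j)})^\circ,\qquad X=N\hat b-D(N\alpha+\Omega\psi),\tag{21}$$

$$\Omega\hat\pi=-P\hat q+m^2\nu N\psi\gamma+\mathcal C^\dagger\omega,\qquad \omega=Na-\Omega\alpha-DN\cdot D\psi-\frac{m^2}nN\psi .\tag{22}$$

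By (9) and (19),

$$\omega=-\Omega\alpha-\mathrm{div}(ND\psi)-\big[(n+1)\lambda+m^2/n\big]N\psi .\tag{23}$$

From now on $\phi,w,\eta,\mathcal A$ refer to $\hat q$. Let $\delta=\min(1,\mathrm{Re}\,p)$. Near a horizon, $\hat q,\hat\pi,\hat b,\alpha,D\psi$ and $\mathcal A$ are $O(s^{\delta-1})$, while $\hat q_{ss}$, $\hat q_{AB}$ and $\hat\pi_{sA}$ are bounded. The volume integrals below therefore converge.

The fields $\psi_0,\alpha_0$ cancel in $N\alpha+\Omega\psi$, and $\omega$ keeps its form with $a_1,\alpha_1,\psi_1$ in place of $a,\alpha,\psi$. It follows from (18) that $X_s$, $\omega$ and $\eta$ are $O(s)$, and that as $s\to0$

$$\begin{gathered}X_A\to-\Omega\nabla_A\psi_1,\qquad \hat\pi_{sA}\to-\nabla_A\alpha_1',\qquad \hat b_s\to2\alpha_1',\\ w\to-(\nabla^A\nabla_A+m^2)\psi_1,\qquad \omega'-N'\phi\to-\Omega\alpha_1' .\end{gathered}\tag{24}$$

In particular, the Lemma applies to $\hat q$.

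**The energy identity.** Contract (21) with $\bar{\hat\pi}$, integrate by parts twice, and use (20):

$$\Omega\int\bar{\hat\pi}\cdot\hat q=\int N\big(2|\hat\pi|^2+m^2|\hat b|^2\big)+2m^2\nu\int\bar\alpha(N\alpha+\Omega\psi)+\oint\Big[m^2\bar{\hat b}_s(N\alpha+\Omega\psi)-2\bar{\hat\pi}^{sj}X_j\Big].$$

Here $\oint$ is summed over the horizons. By (24), the surface term equals $-2\Omega\oint\bar\alpha_1'w$.

Next contract (22) with $\bar{\hat q}$, and use (13) and (20):

$$\begin{aligned}\Omega\int\bar{\hat q}\cdot\hat\pi={}&-2\,\mathcal U_0[\hat q]-\frac{m^2}2\int N|\hat q^\circ|^2-\frac{2m^2\nu^2}{n+1}\int N|\psi|^2\\&-2m^2\nu\int\omega\bar\psi+2\oint(\omega'-N'\phi)\bar w .\end{aligned}$$

By (24), this surface term equals $-2\Omega\oint\alpha_1'\bar w$. Insert (23), and define

$$Z=\int\bar{\hat\pi}\cdot\hat q-2m^2\nu\int\bar\alpha\psi+2\oint\bar\alpha_1'w .$$

The two identities become

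$$\Omega Z=2\mathcal K,\qquad \Omega\bar Z=-2\,\mathcal U,\tag{25}$$

where

$$\mathcal K=\int N\Big(|\hat\pi|^2+\frac{m^2}2|\hat b|^2+m^2\nu|\alpha|^2\Big),\tag{26}$$

$$\mathcal U=\mathcal U_0[\hat q]+\frac{m^2}4\int N|\hat q^\circ|^2+m^2\nu\int N\big(|D\psi|^2-(n+2)\lambda|\psi|^2\big).\tag{27}$$

Eliminating $Z$ gives $\bar\Omega\mathcal K+\Omega\,\mathcal U=0$. Its real part gives $\mathcal K+\mathcal U=0$.

Every term of (26) and (27) is non-negative, by (4), (17) and the Lemma. Hence $\hat b$, $\alpha$, $\hat q^\circ$ and $\psi$ vanish. It follows that $q=b=a=0$, which proves the massive part of Theorem 1.

**The massless case.** For $m=0$, the field $\mathcal S\psi_0$ is pure gauge and (9) is not needed. Take $\psi_1=0$, and solve only the second equation of (19). Its operator is now $-\Delta-(n+1)\lambda$, which is invertible by (16).

We still have $\delta R[\hat q]=0$, $\mathrm{tr}\,\hat\pi=0$ and $\mathrm{div}\,\hat\pi=0$. The same two contractions give (25) with $\mathcal K=\int N|\hat\pi|^2$ and $\mathcal U=\mathcal U_0[\hat q]$. Thus $\hat\pi=0$, and (7) becomes $\Omega q_{1,ij}=2D_{(i}X_{j)}$.

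The diffeomorphism with normal component $\alpha_1$ and tangential component $X/\Omega$ now removes $q_1$ and $b_1$. The remaining lapse perturbation is annihilated by $\delta R^\dagger$, and hence by $\Delta+(n+1)\lambda$. It vanishes at both ends of the slice, so it is zero by (16). This completes the proof of Theorem 1. ∎

### E. The s-wave

Spherical master equations are known in special cases [8,12,18], and the variational method was used for the unwarped string in [8]. We derive a form valid for all $n$ and $\lambda$ satisfying (4).

**Master equation.** Write $h^r{}_r=A$, $h^t{}_t=B$ and $h^r{}_t=-\Omega Y$, and let $\rho$ be the perturbation of the area radius. The $t$ component of transversality and tracelessness give

$$B=Y_r+nY/r,\qquad A=-B-2n\rho/r .$$

The perturbed mass function is $\delta\mu=r^{n-1}(f_r\rho-2f\rho_r+fA)$. The equations $\mathcal E^r{}_t=\mathcal E^t{}_t=0$ are equivalent to $\delta\mu=m^2r^nY/n$. Define

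$$u=r^n(2\rho+Y),\qquad y=\frac{n(n-1)\mu}{2r^{n+1}},\qquad J=m^2-n\lambda+y>0,\qquad \vartheta=\frac yJ .$$

The mass equation then reads

$$r^{n+1}JY/n=\tfrac12f_ru-fu_r,\tag{28}$$

so $u$ determines $h$. The remaining radial equations involve

$$\mathcal V\equiv f\,\nabla^\mu h_{\mu r}=\Big(\frac{\Omega^2}f+m^2\Big)Y-(fB)_r-\frac{2nf_r}r\rho,$$

$$\frac{2r}n\mathcal E^r{}_r=-\frac{2\Omega^2}f(\rho+Y)+f_r(\rho_r-A)+fB_r-f_{rr}\rho+\frac{m^2}n\big[rA-(n-1)Y\big].$$

By (28), the vanishing of their sum is equivalent to

$$-r^{n+2}J^2\Big(\frac{fu_r}{r^{n+2}J^2}\Big)_r+m^2\Big(1-\frac{2(n+1)}n\vartheta\Big)u=-\frac{\Omega^2}fu .\tag{29}$$

Conversely, construct $h$ from a solution of (29). Then $\mathcal E^r{}_r=-n\mathcal V/2r$. The identity $\mathcal E^\mu{}_\mu=-\frac n2\nabla^\mu\nabla^\nu h_{\mu\nu}$ expresses the angular components of $\mathcal E$ in terms of $\mathcal V$. The radial component of $\nabla^\mu\mathcal E_{\mu\nu}=\frac12m^2\nabla^\mu h_{\mu\nu}$ then reduces to $J\mathcal V=0$. Hence all of (2) holds.

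We next match the boundary conditions. At the event horizon, a growing mode has $u$ equal to $e^{\Omega r_*}$ times a smooth function. For such a $u$, the ingoing components are

$$h_{vv}=-fB,\qquad h_{vr}=B-\Omega Y/f,\qquad h_{rr}=-2(h_{vr}+n\rho/r)/f .$$

The first two are regular. On the horizon, (28) and $\mathcal V=0$ give $(\Omega+\kappa)(h_{vr}+n\rho/r)=0$, so the third is regular as well. The cosmological horizon is analogous.

At AdS infinity, $u\sim r^{\Delta_+}$ or $u\sim r^{n+1-\Delta_+}$, where $\Delta_+>n+1$ solves $\Delta_+(\Delta_+-n-1)=m^2l^2$. Only the second behavior is allowed, and it gives $h=O(r^{-\Delta_+})$. At flat infinity the exponentially decaying solution is selected.

In each case these are precisely the solutions that are square integrable with weight $(r^{n+2}J^2f)^{-1}$. In Schrödinger form, the potential of (29) tends to $0$ at horizons, to $m^2$ at flat infinity, and to $+\infty$ at AdS infinity. The operator therefore has no negative essential spectrum, and $\Omega$ is real. Together with Theorem 1, this gives an exact criterion.

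**Criterion.** *A growing mode exists if and only if*

$$Q[u]=\int_{\vartheta_-}^{\vartheta_+}\Big[(n+1)^2\vartheta^2(1-\vartheta)^2\frac f{r^2}u_\vartheta^2+m^2\Big(1-\frac{2(n+1)}n\vartheta\Big)u^2\Big]d\vartheta\tag{30}$$

*is negative for some compactly supported $u$.*

Here $\vartheta_+$ is the value of $\vartheta$ at $r_+$, and $\vartheta_-$ is its value at the outer end, which is zero for $\lambda\le0$. The coefficient of $u_\vartheta^2$ vanishes at least linearly at both ends. Logarithmic cutoffs therefore allow us to use bounded test functions of finite energy.

**Instability and the dS string.** The choice $u=1$ shows that there is a growing mode whenever

$$\vartheta_++\vartheta_->\frac n{n+1}.\tag{31}$$

For $\lambda\le0$ this condition is $m^2<m_0^2$. With (3), it proves the instability statements in (a) and in the first sentence of (b).

For $\lambda>0$ we have $y_+\equiv y(r_+)>n\lambda$. At the lower edge of the spectrum, $m^2-n\lambda=(n-1)^2\lambda/4$, and so $\vartheta_+>4n/(n+1)^2$. For $n=2,3$, condition (31) thus holds for a band of allowed masses.

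On the other hand, the potential term in (30) is non-negative for all allowed masses if $(n+2)y_+\le n(n-1)^2\lambda/4$. This is the range stated in (c), which is now proved.

**Stability of the AdS string.** Set $l=1$, and define

$$\beta=r_+^{-2},\qquad \zeta=r_+/r,\qquad \tau=\vartheta/\vartheta_+ .$$

Then

$$f/r^2=\beta(\zeta^2-\zeta^{n+1})+1-\zeta^{n+1},\qquad 1-\tau=(1-\vartheta)(1-\zeta^{n+1}).$$

Let $\mathcal P$ be the coefficient of $u_\vartheta^2$ in (30). For a constant $\Gamma$, put $\varphi=m^2\Gamma\vartheta(1-\tau)/n$. Use $\mathcal Pu_\vartheta^2\ge2\varphi uu_\vartheta-\varphi^2u^2/\mathcal P$ and integrate by parts. This shows that $Q\ge0$ if, for all $\tau\in(0,1)$,

$$n-\Gamma+2\big[\Gamma-(n+1)\vartheta_+\big]\tau\ \ge\ \frac{m^2\Gamma^2}{n(n+1)^2}\cdot\frac{(1-\zeta^{n+1})^2}{f/r^2}.\tag{32}$$

The last factor is at most one. Taking $\Gamma=(n+1)\vartheta_+$ and using $y_+=n(m_0^2+n)$, we obtain the sufficient condition

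$$n^2(1-m_0^2/m^2)\ge y_+\vartheta_+ .$$

It holds if $m_0^2\le0$, because then $y_+\le n^2$. This completes (a).

It also holds if $m_0^2\le1$ and $m^2\ge n+2$, because then $y_+\le n(n+1)$ and $\vartheta_+\le n/(n+2)$. This proves the first sentence of (b).

**The five-dimensional threshold.** Let $n=2$, so that $m^2=4,10,18,28,\dots$. We already have stability for $\beta\le3$ and instability for $\beta>11$, so assume $3\le\beta\le11$. Put

$$\varpi=\frac{\vartheta_+}{1-\vartheta_+}=\frac{\beta+1}{m^2+2}\le\min\Big(2,\frac\beta3\Big).$$

We have $(1-\vartheta)^{-1}=1+\varpi\zeta^3$ and

$$(1-\zeta^3)(1+\beta\zeta^3/3)\le f/r^2\le(1-\zeta^3)(1+\beta/3).\tag{33}$$

The last factor in (32) is therefore at most $1-\tau$. Checking $\tau=0$ and $\tau=1$, we see that (32) holds if

$$18(2-\Gamma)\ge m^2\Gamma^2,\qquad 2+\Gamma\ge6\vartheta_+ .$$

For $m^2=10$ and $18$, these inequalities hold with $\Gamma=1$. For $m^2\ge28$, they hold with $\Gamma=0$. Only $m^2=4$ can thus be unstable in this range of $\beta$. For that mass, $\Gamma=3/2$ proves stability when $\beta\le37/5$.

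For $m^2=4$ and $\beta=46/5$ we have $\vartheta_+=17/27$. The test function $u=\tau^{1/8}$ and the upper bound in (33) give

$$\frac Q{\vartheta_+}\le\frac{16}{45}\Big(\frac{183}{320}\cdot\frac{266}{351}-\frac49\Big)<0 .$$

It remains to show that there is only one transition. Fix $m^2=4$ and $u(\tau)$, and write

$$\frac Q{\vartheta_+^3}=\int_0^1\Big[9\tau^2(M_1+M_2)u_\tau^2+\frac{4(1-3\vartheta_+\tau)}{\vartheta_+^2}u^2\Big]d\tau,$$

$$M_1=\frac{6\tau(1-\tau)}{\vartheta_+\zeta(1+\zeta+\zeta^2)},\qquad M_2=\frac{(1-\tau)(1-\vartheta_+\tau)(1+\zeta)}{\vartheta_+^2(1+\zeta+\zeta^2)} .$$

The coefficient of $u^2$ is non-increasing in $\vartheta_+$, since $\vartheta_+\le2/3$. At fixed $\tau$ we have $\partial\ln\zeta/\partial\ln\vartheta_+=-\varpi(1-\zeta^3)/3$, and hence

$$\frac{\partial\ln M_1}{\partial\ln\vartheta_+}=-1+\frac\varpi3(1+\zeta+\zeta^2-3\zeta^3)\le0,\qquad \frac{\partial\ln M_2}{\partial\ln\vartheta_+}\le-2+\frac\varpi3<0 .$$

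The first inequality uses $\varpi\le2$ and $1+\zeta+\zeta^2-3\zeta^3\le3/2$ on $[0,1]$.

A test function with $Q<0$ therefore keeps $Q<0$ as $\beta$ increases to $11$. Since $Q<0$ is an open condition, the unstable values of $\beta$ form an open half-line. Its endpoint lies in $[37/5,\,46/5)$. This completes the proof of Theorem 2. ∎

## IV. CONCLUSION

The s-wave is the only source of growing massive modes on these strings, in every dimension and for all three slicings. This justifies the restriction made in [3], and it reduces stability to the sign of the single quadratic form (30). For AdS slices, some positive Kaluza-Klein mass admits a growing mode exactly when the specific heat is negative, with all multipoles taken into account.

Theorem 1 and Theorem 2(a) do not depend on the particular spectrum (3). They apply equally to the massive modes of brane models satisfying (4), and the massless part of Theorem 1 covers non-spherical zero modes. Theorem 1 uses only the $(n+2)$-dimensional equation, so it also applies to the unwarped Schwarzschild string.

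Our results concern exponentially growing modes in the Randall-Sundrum sector. We have not proved decay or nonlinear stability, and the exact Nariai solution is excluded. Uniqueness of the critical AdS radius is proved only in five dimensions. Outside the ranges in Theorem 2, the criterion (30) is still exact, but we have not located its thresholds.
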